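\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\ul}[1]{{\underline{#1}}}
\newcommand{\abs}[1]{{\left\vert#1\right\vert}}
\newcommand{\fs}[1]{{\llbracket#1\rrbracket}}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
\newcommand{\set}[1]{{\left\{#1\right\}}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\socdeg}{socdeg}
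\DeclareMathOperator{\type}{type}

\numberwithin{equation}{section}

\begin{document}

\title[Limit inverse systems via coregular sequences]{Limit inverse systems\\via coregular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 13H10; Secondary 13C11, 13E10}

\keywords{Macaulay inverse system, Matlis duality, coregular sequence}

\begin{abstract}
We give a short proof of the correspondence of Schulze and Tozzo between Cohen--Macaulay quotients of power series or polynomial rings and limit inverse systems.
It uses only Matlis duality and textbook facts on regular sequences.
The original definition of a limit inverse system needs two corrections, as we show by examples.
With these, the correspondence holds for all ideals in the original statement, over any field.
\end{abstract}

\maketitle

\section*{Introduction}

Let $P$ be a power series ring or a standard graded polynomial ring over a field $\KK$, and let $D$ be the injective hull of its residue field.
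A (graded) ideal $I\lhd P$ is determined by its inverse system $I^\perp$, the submodule of $D$ that it annihilates.
This goes back to Macaulay (see \cite{Mac16}) and is today read as an instance of Matlis duality (see \cite{Mat58}).
If $R=P/I$ has positive dimension, then $I^\perp$ is not finitely generated, and one looks for finitely many coherent families of generators instead.

Such families were constructed by Elias and Rossi for Gorenstein $R$ (see \cite{ER17}), and by Masuti and Tozzo for level $R$ (see \cite{MT18}).
Schulze and Tozzo treated all Cohen--Macaulay rings $R$ on which a given set of variables $\ul z$ is a maximal regular sequence.
They encode $I$ by a finite-dimensional subspace $H$ of an inverse limit of copies of $D$, called a limit inverse system (see \cite[Thm.~2.8]{ST18}).
Their proof is the only one known to us.
To pass from $I$ to $H$, it compares socles by means of a strictness theorem for filtrations and a generalized Rees isomorphism.
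To pass back, it quotes two claims from \cite{MT18}, which adapt a successive approximation argument and a regularity argument from \cite{ER17}.

We work inside the single module $I^\perp$ and cut it into the pieces annihilated by powers of the $z_j$.
Regularity of $\ul z$ means that the $z_j$ map these pieces onto each other.
The kernel of such a map is again a piece, and hence itself a multiple of $z_j$ (see Proposition~\ref{prp:div}).
This remark replaces all of \cite[\S1]{ST18}.
In the other direction, the choice of a minimal index replaces the approximation (see Lemma~\ref{lem:back}).
The origins of these ingredients are recorded in Remark~\ref{rmk:credit}.

Taken literally, \cite[Thm.~2.8]{ST18} is false, for two reasons.
The definition of a limit inverse system does not ask that $H$ generate minimally, so $\dim_\KK H$ can exceed the type of $R$ (see Example~\ref{exa:min}).
It also imposes a degree formula which can fail over power series rings (see Example~\ref{exa:deg}).
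Our main result (see Theorem~\ref{thm:main}) keeps the original set of ideals and both original maps, and corrects the definition.
From it we deduce the original formulation in every case where its maps take values in the stated sets (see Corollary~\ref{cor:orig}).

\section{Coregular sequences on inverse systems}\label{sec:coreg}

Throughout, $\KK$ is any field, and $P$ is $\KK\fs{\ul x}$ or $\KK[\ul x]$, where $\ul x=x_1,\dots,x_n$.
In the second case, called the \emph{graded case}, all ideals and submodules are required to be graded.
We set $\mm=\ideal{\ul x}$ and write $M\otimes\KK=M/\mm M$.
Exponent vectors are underlined and ordered component-wise, $\ul e_j$ is the $j$th unit vector, $\ul 1=(1,\dots,1)$, and $\abs{\ul m}$ is the sum of the entries of $\ul m$.

The ring $P$ acts on $D=\KK[X_1,\dots,X_n]$ by contraction: $\ul x^{\ul a}$ sends $\ul X^{\ul b}$ to $\ul X^{\ul b-\ul a}$ if $\ul a\le\ul b$, and to $0$ otherwise.
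For an ideal $I\lhd P$ and a submodule $W\subset D$, let
\[
I^\perp=\set{F\in D\mid IF=0},\quad W^\perp=\set{f\in P\mid fW=0}.
\]
The \emph{socle degree} of an Artinian quotient $A\ne0$ of $P$ is the largest $k$ with $\mm^kA\ne0$, and $-^\vee$ denotes the Matlis dual.

Fix $d\in\set{0,\dots,n}$, and denote the last $d$ variables by $\ul z=z_1,\dots,z_d$.
For $I\lhd P$ and $\ul m\in\NN^d$, put
\[
R=P/I,\quad I_{\ul m}=I+\ideal{z_1^{m_1},\dots,z_d^{m_d}},\quad R_{\ul m}=P/I_{\ul m}.
\]
The following standard facts are all that we quote.

\begin{enumerate}[(F1)]

\item The two maps $-^\perp$ are mutually inverse and reverse inclusions.
The ring $P/I$ is Artinian if and only if $\dim_\KK I^\perp<\infty$.
In this case $I^\perp\otimes\KK\cong\soc(P/I)^\vee$ and, if $I\ne P$, $\max\deg I^\perp=\socdeg(P/I)$ (see \cite[\S3.2, \S3.6]{BH93} and \cite[\S2]{ER17}).

\item If $\ul z$ is an $R$-sequence and $\ul m\ge\ul 1$, then $z_1^{m_1},\dots,z_d^{m_d}$ is an $R$-sequence in any order (see \cite[Thm.~16.1, Cor.\ to Thm.~16.3]{Mat86}).

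\item If $\ul z$ is an $R$-sequence, then $R$ is Cohen--Macaulay of dimension $d$ if and only if $R_{\ul 1}$ is Artinian.
In this case $\type R=\dim_\KK\soc R_{\ul 1}$ (see \cite[Lem.~1.2.19, \S2.1]{BH93}).

\end{enumerate}

For any $J\lhd P$, the annihilator of $z_jJ^\perp$ is $J:z_j$.
So (F1) gives
\begin{equation}\label{eq:reg}
z_j\text{ is a non-zero-divisor on }P/J\iff z_jJ^\perp=J^\perp.
\end{equation}

\begin{ntn}\label{ntn:piece}
For a submodule $W\subset D$ and $\ul m\in\NN^d$, let
\[
W[\ul m]=\set{F\in W\mid z_1^{m_1}F=\dots=z_d^{m_d}F=0}.
\]
These submodules increase with $\ul m$, vanish unless $\ul m\ge\ul 1$, and have union $W$.
If $W=I^\perp$, then $W[\ul m]=I_{\ul m}^\perp$.
\end{ntn}

\begin{prp}\label{prp:div}
Let $I\ne P$ and $W=I^\perp$.
Then $\ul z$ is an $R$-sequence if and only if
\begin{equation}\label{eq:div}
\ul z^{\ul m-\ul n}W[\ul m]=W[\ul n]\quad\text{for all }\ul n\le\ul m.
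\end{equation}
In this case $\ul z^{\ul m-\ul n}$ induces an isomorphism $W[\ul m]\otimes\KK\cong W[\ul n]\otimes\KK$ whenever $\ul 1\le\ul n\le\ul m$.
\end{prp}

\begin{proof}
The inclusion $\subset$ in \eqref{eq:div} always holds.
For the opposite inclusion and for the last claim, it is enough to treat $\ul n\ge\ul 1$ and $\ul m=\ul n+\ul e_j$.

Let $\ul z$ be an $R$-sequence, and put $J=I+\ideal{z_i^{n_i}\mid i\ne j}$.
By (F2) and \eqref{eq:reg}, any $F\in W[\ul n]\subset J^\perp$ is of the form $F=z_jG$ with $G\in J^\perp$.
As $z_j^{n_j+1}G=z_j^{n_j}F=0$, we have $G\in W[\ul m]$.
This proves \eqref{eq:div}.

Now assume \eqref{eq:div}, and put $J=I+\ideal{z_1,\dots,z_{j-1}}$.
Then $J^\perp$ is the union of the $W[\ul k]$ with $k_1=\dots=k_{j-1}=1$, and so $z_jJ^\perp=J^\perp$.
Since this holds for all $j$ and $I_{\ul 1}\subset\mm$, the sequence $\ul z$ is regular on $R$ by \eqref{eq:reg}.

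Finally, the $j$th entry of $\ul m-n_j\ul e_j$ is $1$.
Using \eqref{eq:div} and $n_j\ge1$, we obtain
\begin{equation}\label{eq:ker}
\ker\bigl(z_j\colon W[\ul m]\onto W[\ul n]\bigr)=W[\ul m-n_j\ul e_j]=z_j^{n_j}W[\ul m]\subset\mm W[\ul m].
\end{equation}
Hence this surjection becomes bijective modulo $\mm$.
\end{proof}

\begin{rmk}\label{rmk:credit}
Sequences acting surjectively as in the proof are called \emph{coregular}.
They were introduced by Matlis as the duals of regular sequences (see \cite{Mat60} and \cite[\S2]{HP19}).
For Gorenstein $R$, the exhaustion of $I^\perp$ by the $W[\ul m]$ and the link between regularity and surjectivity appear in \cite[Lem.~3.1, Prop.~3.2, Thm.~3.8]{ER17}, and the equality in \eqref{eq:ker} is in essence condition (2) of \cite[Def.~3.6]{ER17}.
The last claim of Proposition~\ref{prp:div} is dual to the identification of socles used in \cite{ST18}.
For Cohen--Macaulay $R$ of dimension $d$ it can also be seen by counting generators, as is done for level rings in \cite[\S4]{MT18}.
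\end{rmk}

\section{Limit inverse systems}\label{sec:lis}

Following \cite{ST18}, let $\varprojlim D$ be the module of families $(F_{\ul m})_{\ul m\in\NN^d}$ in $D$ such that $\ul z^{\ul m-\ul n}F_{\ul m}=F_{\ul n}$ for $\ul n\le\ul m$.
Given a finite-dimensional $\KK$-subspace $H\subset\varprojlim D$, let $H_{\ul m}\subset D$ be its $\ul m$th projection, and put
\begin{equation}\label{eq:W}
W_{\ul m}=\ideal{H_{\ul m}}_P.
\end{equation}
In the graded case these modules are required to be graded.
By construction,
\begin{equation}\label{eq:trans}
W_{\ul n}=\ul z^{\ul m-\ul n}W_{\ul m}\subset W_{\ul m}\quad\text{for all }\ul n\le\ul m.
\end{equation}
Contraction does not raise degrees, so $\max\deg W_{\ul m}=\max\deg H_{\ul m}$ and $\dim_\KK W_{\ul m}<\infty$.
We call $H$ \emph{minimal} if the surjection $H\onto W_{\ul 1}\otimes\KK$ is bijective.

\begin{dfn}\label{dfn:lis}
Let $r\ge1$ and $s\ge0$.
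We say that $H$ is a \emph{limit inverse system} of \emph{dimension} $d$, \emph{type} $r$ and \emph{socle degree} $s$ if
\begin{enumerate}[(a)]
\item $H$ is minimal and $\dim_\KK H=r$,
\item $H_{\ul m}=0$ unless $\ul m\ge\ul 1$,
\item $H_{\ul 1}\ne0$ and $\max\deg H_{\ul 1}=s$, and
\item $W_{\ul m}\cap\bigl\langle z_j^{m_j-1}\bigr\rangle^\perp\subset W_{\ul m-\ul e_j}$ for all $\ul m\ge\ul 1$ and all $j$.
\end{enumerate}
Two of them are \emph{equivalent} if they define the same modules $W_{\ul m}$.
\end{dfn}

This is the corrected form of \cite[Def.~2.5]{ST18}.
The two definitions are compared after the proof of the theorem.

\begin{thm}\label{thm:main}
For $r\ge1$ and $s\ge0$, the following sets are in bijection:
\begin{enumerate}[(A)]
\item the ideals $I\lhd P$ for which $R$ is Cohen--Macaulay of dimension $d$ and type $r$, $\ul z$ is an $R$-sequence, and $\socdeg R_{\ul 1}=s$;
\item the equivalence classes of limit inverse systems of dimension $d$, type $r$ and socle degree $s$.
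\end{enumerate}
For $I$ in \textup{(A)}, the modules $W_{\ul m}=I_{\ul m}^\perp$ form an inverse system under the maps $\ul z^{\ul m-\ul n}$, and there are canonical maps
\begin{equation}\label{eq:surj}
\varprojlim D\supset\varprojlim W_{\ul m}\onto\varprojlim(W_{\ul m}\otimes\KK)\cong W_{\ul 1}\otimes\KK\cong\soc(R_{\ul 1})^\vee.
\end{equation}
The bijection sends $I$ to the class of the image $H$ of any $\KK$-linear section of this surjection.
Its inverse sends the class of $H$ to
\begin{equation}\label{eq:I}
I=\bigcap_{\ul m\in\NN^d}\ideal{H_{\ul m}}_P^\perp.
\end{equation}
\end{thm}

\begin{lem}\label{lem:forth}
Let $I$ be in \textup{(A)} and $W_{\ul m}=I_{\ul m}^\perp$.
Then the maps \eqref{eq:surj} exist.
The image $H$ of any section satisfies \eqref{eq:W} and represents a class in \textup{(B)}.
\end{lem}

\begin{proof}
Proposition~\ref{prp:div} applies to $W=I^\perp$, and $W_{\ul m}=W[\ul m]$.
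Thus all transition maps are surjective, and those between indices $\ge\ul 1$ are bijective modulo $\mm$.
The latter gives the first isomorphism in \eqref{eq:surj}.
The second one comes from (F1), and its target has dimension $r$ by (F3).
Any element of $W_{\ul 1}$ can be lifted step by step along the cofinal chain $\ul 1,\,2\cdot\ul 1,\,3\cdot\ul 1,\dots$, which gives the surjectivity in \eqref{eq:surj}.

Let $\ul m\ge\ul 1$.
The composition $H\to W_{\ul m}\otimes\KK\cong W_{\ul 1}\otimes\KK$ is bijective by the choice of $H$, and so $W_{\ul m}=\ideal{H_{\ul m}}_P+\mm W_{\ul m}$.
A power of $\mm$ annihilates $W_{\ul m}$, because $I_{\ul m}$ and $I_{\ul 1}$ have the same radical $\mm$.
Hence $W_{\ul m}=\ideal{H_{\ul m}}_P$.
For all other $\ul m$ we have $W_{\ul m}=0$.
This proves \eqref{eq:W} and conditions (a) and (b) of Definition~\ref{dfn:lis}.
Condition (c) follows from (F1), and (d) holds with equality by the definition of $W[\ul m]$.
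\end{proof}

\begin{lem}\label{lem:back}
Suppose that $H$ satisfies conditions \textup{(b)}, \textup{(c)} and \textup{(d)} of Definition~\ref{dfn:lis}, and define $I$ by \eqref{eq:I}.
Then $I_{\ul m}^\perp=W_{\ul m}$ for all $\ul m$, and $I$ is in the set \textup{(A)} for $r=\dim_\KK(W_{\ul 1}\otimes\KK)$.
\end{lem}

\begin{proof}
By \eqref{eq:trans}, $W=\bigcup_{\ul m}W_{\ul m}$ is a submodule of $D$.
Its annihilator is $I$, so $I^\perp=W$ by (F1).
We have to show that $W[\ul m]=W_{\ul m}$.
By (b), both sides vanish unless $\ul m\ge\ul 1$, which we now assume.
Again by (b), $z_j^{m_j}W_{\ul m}=W_{\ul m-m_j\ul e_j}=0$ for all $j$, that is, $W_{\ul m}\subset W[\ul m]$.
Conversely, given $F\in W[\ul m]$, choose $\ul k\ge\ul m$ minimal with $F\in W_{\ul k}$.
If $k_j>m_j$ for some $j$, then $z_j^{k_j-1}F=0$, and (d) gives $F\in W_{\ul k-\ul e_j}$, against minimality.
So $\ul k=\ul m$, as required.

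Now \eqref{eq:trans} is \eqref{eq:div}, and $I\ne P$ by (c).
By Proposition~\ref{prp:div}, $\ul z$ is an $R$-sequence.
Since $I_{\ul 1}^\perp=W_{\ul 1}$ is finite-dimensional, (F1) shows that $R_{\ul 1}$ is Artinian of socle degree $s$ with $\soc(R_{\ul 1})^\vee\cong W_{\ul 1}\otimes\KK$.
We conclude by (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:forth}, the first map is defined, and the class of $H$ does not depend on the section.
By Lemma~\ref{lem:back} and condition (a), the second map is defined.
Starting from $I$ and $W=I^\perp$, we get back $\bigcap_{\ul m}W[\ul m]^\perp=W^\perp=I$.
Starting from $H$, we get back its class, because $I_{\ul m}^\perp=W_{\ul m}$ by Lemma~\ref{lem:back}.
\end{proof}

We turn to the original formulation.
The conditions on $H$ in \cite[Def.~2.5]{ST18} are
\begin{enumerate}[(a$'$)]
\item $\dim_\KK H=r$,
\item $\ul 1$ is the least $\ul m$ with $H_{\ul m}\ne0$,
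\item $\max\deg H_{\ul m}=\abs{\ul m}+s-d$, and
\item $W_{\ul m}\cap D_{\le\abs{\ul m}+s-d}\cap\bigl\langle z_j^{m_j-1}\bigr\rangle^\perp\subset W_{\ul m-\ul e_j}$ for all $j$.
\end{enumerate}
In view of (b$'$), the last two are to be read for $\ul m\ge\ul 1$.
The statement of \cite[Thm.~2.8]{ST18} is that of Theorem~\ref{thm:main} with (a$'$)--(d$'$) in place of (a)--(d).

\begin{cor}\label{cor:orig}\
\begin{enumerate}[(i)]

\item If $H$ satisfies \textup{(a$'$)--(d$'$)}, then the ideal \eqref{eq:I} has all properties listed in \textup{(A)}, except that $\type R\le r$.
Equality holds if and only if $H$ is minimal.

\item Let $I$ be in \textup{(A)}.
An associated $H$ satisfies \textup{(a$'$)--(d$'$)} if and only if
\begin{equation}\label{eq:deg}
\socdeg R_{\ul m}=\abs{\ul m}+s-d\quad\text{for all }\ul m\ge\ul 1.
\end{equation}
The maps of Theorem~\ref{thm:main} restrict to a bijection between these ideals and the classes of minimal $H$ satisfying \textup{(a$'$)--(d$'$)}.

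\item Formula \eqref{eq:deg} holds if $\mm^{s+1}R=\ideal{\ul z}\mm^sR$.
In the graded case it holds for every $I$ in \textup{(A)}.

\end{enumerate}
\end{cor}

\begin{proof}
Under (c$'$), we have $W_{\ul m}\subset D_{\le\abs{\ul m}+s-d}$, so that (d$'$) and (d) agree.
Hence (b$'$)--(d$'$) amount to (b)--(d) together with (c$'$).
Part (i) now follows from Lemma~\ref{lem:back}.
Part (ii) follows from Theorem~\ref{thm:main}, since $\max\deg H_{\ul m}=\socdeg R_{\ul m}$ by (F1).

For (iii), let $\ul m\ge\ul 1$ and $k=\abs{\ul m}-d$.
From $\ul z^{\ul m-\ul 1}W_{\ul m}=W_{\ul 1}$ we get $\socdeg R_{\ul m}\ge s+k$.
Every monomial of degree $k+1$ in $\ul z$ is divisible by some $z_j^{m_j}$.
So the hypothesis yields
\[
\mm^{s+k+1}R=\ideal{\ul z}^{k+1}\mm^sR\subset I_{\ul m}R,
\]
which is the opposite inequality.
In the graded case, the hypothesis follows from $\mm^{s+1}R\subset\ideal{\ul z}R$ by comparing degrees.
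\end{proof}

Over power series rings of characteristic zero, \eqref{eq:deg} also holds if $\ul z$ generates a general minimal reduction of $\mm R$ (see \cite[\S2]{MT18}).
We close by showing that neither restriction in Corollary~\ref{cor:orig}.(ii) can be omitted.

\begin{exa}\label{exa:min}
Let $P$ be $\KK[y,z]$ or $\KK\fs{y,z}$, and let $d=1$.
Let $H$ be spanned by the two families $(Z^{m-1})_m$ and $(YZ^{m-1})_m$, both with entry $0$ at $m=0$.
Then $W_m=\ideal{y^2,z^m}^\perp$, and (a$'$)--(d$'$) hold with $r=2$ and $s=1$.
However, $I=\ideal{y^2}$ and $\type R=1$.
In fact (A) is empty for $r=2$, since every one-dimensional Cohen--Macaulay quotient of $P$ is a hypersurface.
\end{exa}

\begin{exa}\label{exa:deg}
Let $P=\KK\fs{y,z}$, $d=1$ and $I=\ideal{y^2-z}$.
This ideal is in (A) with $r=s=1$.
Its limit inverse system is given by
\[
H_m=\KK\cdot\sum_{i=0}^{m-1}Y^{2i+1}Z^{m-1-i}.
\]
The ring $R_m\cong\KK\fs{y}/\ideal{y^{2m}}$ has socle degree $2m-1$, whereas (c$'$) demands $m$.

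It does not help to assume that $I\subset\mm^2$ and that $z$ generates a reduction of $\mm R$.
Take the ring $R=\KK\fs{t^6,t^7,t^{11},t^{15}}$ from \cite[\S2]{MT18}, with $z\mapsto t^6$.
Then $R_1$ has the basis $1,t^7,t^{11},t^{14},t^{15},t^{22}$, and $s=2$.
Since $t^{16}\notin R$, we have $(t^7)^4\notin t^{12}R$.
Thus $\socdeg R_2\ge4$, whereas \eqref{eq:deg} would give $3$.
Theorem~\ref{thm:main} applies to both rings.
\end{exa}

\end{document}
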